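\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}
    \begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\norm}{\trianglelefteqslant}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
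\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Offenders at odd primes]{Quadratic offenders at odd primes without the
classification of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The FF-module theorem describes the finite groups with no nontrivial normal
$p$-subgroup that are generated by best offenders on a module in characteristic
$p$. For $p \geq 5$ it can be deduced from Thompson's work on quadratic pairs,
but for $p \leq 3$ the known proofs assume the classification of finite simple
groups. We remove this assumption for $p = 3$, and hence for all odd primes.
More generally, we prove without the classification that a component on which a
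quadratic group induces more than three automorphisms is of Lie type in
characteristic $p$. The main step is an elementary construction of a classical
involution.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group acting faithfully on an elementary abelian $p$-group
$V$. An \emph{offender} is an elementary abelian $p$-subgroup $A \neq 1$ with
$|A||C_V(A)| \geq |V|$. Offenders are the obstruction to Thompson
factorization, and they lie behind two approaches to the existence and
uniqueness of centric linking systems. Oliver's conjecture \cite{Oliver2004}, as
reformulated in \cite{GHL2008} and studied by Lynd \cite{Lynd}, concerns
offenders in $p$-groups. The proofs of Chermak \cite{Chermak2013} and Oliver
\cite{Oliver2013} use instead the FF-module theorem, which describes the
offenders when $O_p(G) = 1$.

The general form of that theorem, due to Meierfrankenfeld and Stellmacher
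\cite{MS2012}, assumes that the composition factors of $G$ are known simple
groups. Glauberman and Lynd \cite{GL2016} freed the theorem on linking systems
from the classification of finite simple groups by finding a way around the
FF-module theorem. The FF-module theorem itself is a basic tool of local group
theory (see for example \cite{MSS2016}), and it has continued to depend on the
classification.

In this paper we remove that dependence at all odd primes. Each theorem below
is proved \emph{without the classification of finite simple groups}.

\begin{mainthm}\label{ff}
Let $p$ be odd, let $G$ be a finite group with $O_p(G) = 1$, and let $V$ be a
faithful $\F_pG$-module. Let $J$ be the subgroup generated by the best
offenders on $V$. Then every nonabelian composition factor of $J$ is of Lie
type in characteristic $p$.
\end{mainthm}

All the conclusions of \cite{MS2012} therefore hold for $J$, with no hypothesis
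on composition factors. For instance, if $J \neq 1$ is irreducible, then $V$ is
a natural module for $\SL_n(q)$, $\Sp_{2n}(q)$, $\SU_n(q)$ or
$\Omega_n^\varepsilon(q)$, the exterior square of a natural module for
$\SL_n(q)$, or a spin or half-spin module for $\Spin_7(q)$ or $\Spin_{10}^+(q)$.
Here $q$ is a power of $p$.

Recall that $A$ is \emph{quadratic} if $[V,A,A] = 0$. Theorem~\ref{ff} comes
from the following result, in which the inequality defining an offender plays
no part.

\begin{mainthm}\label{quad}
Let $p$ be odd, let $V$ be a faithful $\F_pG$-module, and let $K$ be a
component of the finite group $G$. If $G$ has a quadratic subgroup $A$ with
$|A : C_A(K)| > 3$, then $K/Z(K)$ is of Lie type in characteristic $p$.
\end{mainthm}

For $p \geq 5$ this is Thompson's theorem on quadratic pairs
\cite{Thompson1971}; see also Timmesfeld \cite{Timmesfeld2001}. At the prime
$3$, Ho treated root groups of order greater than $3$ \cite{Ho1975, Ho1976a}. He
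also treated root groups of order $3$, under restrictions on the subgroups
generated by two of them \cite{Ho1973, Ho1976b}. The difficulty is that the
elements of a quadratic group of order $9$ need not lie in a common root group,
and that $\SL_2(3)$ is not perfect, so two root elements might generate a group
such as $\SL_2(3) \times C_3$. Chermak \cite{Chermak2004} settled the case
$p = 3$ using the classification. Thus the conclusions of Theorems~\ref{ff} and
\ref{quad} were known to follow from the classification. What is new, to our
knowledge, is that they do not need it when $p = 3$.

The core of the paper is the next theorem. Apart from basic facts, its proof
uses only Dickson's description of the subgroups of $\SL_2(q)$ and the
Baer--Suzuki theorem.

\begin{mainthm}\label{classical}
Let $p$ be odd, and let $G \leq \GL(V)$ be an irreducible group over $\F_p$
generated by quadratic elements. Suppose $G$ has a quadratic subgroup of order
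greater than $3$. Then there are an involution $i \in G$ and a subnormal
subgroup $N$ of $C_G(i)$ such that $i \in N$, $N$ centralizes $C_V(i)$, and
$N/O(N) \cong \SL_2(q)$ for some odd $q$.
\end{mainthm}

Aschbacher's classical involution theorem \cite{Aschbacher1977} then identifies
the simple group involved. That theorem is a deep one, but it predates the
classification and does not assume it. Its use for quadratic pairs goes back to
Ho. The new ingredient here is a dichotomy for an involution $i$. If $[V,i]$
occurs as a nonsplit middle section of $V$ for some subgroup, then we obtain
quadratic elements of small rank. If it never does, then no quadratic element
can be supported on $C_V(i)$. We do not treat $p = 2$ or arbitrary quadratic
groups of order $3$, and we make no claim about Oliver's conjecture.

Section~\ref{definitions} fixes notation and states the results we quote.
Section~\ref{pairs} describes the group generated by two quadratic elements.
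The dichotomy is established in Section~\ref{splitting} and is used in
Section~\ref{involutions} to prove Theorem~\ref{classical}.
Theorems~\ref{quad} and \ref{ff} are deduced in Section~\ref{offenders}. The
last section comments on the cases left open.

\section{Definitions and preliminaries}\label{definitions}

Throughout, $p$ is an odd prime, $V$ is a finite-dimensional vector space over
$\F_p$, and $G \leq \GL(V)$. Maps act on the left, and ${}^gX = gXg^{-1}$.
Given a decomposition $V = V_1 \oplus V_0$, an endomorphism is \emph{supported
on} $V_1$ if its image lies in $V_1$ and its kernel contains $V_0$. A subgroup
$N \leq G$ is supported on $V_1$ if $n - 1$ is for all $n \in N$.

\begin{definition}
Let $\Q$ be the set of nonzero $X \in \End(V)$ with $X^2 = 0$ and
$1 + X \in G$. We write $x = 1 + X$, and similarly for other letters, and call
$x$ a \emph{quadratic element}. Two endomorphisms $X$ and $Y$ are
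\emph{orthogonal} if $XY = YX = 0$. Let $\Q^*$ be the set of $X \in \Q$ for
which $x$ lies in a quadratic subgroup of order greater than $3$.
\end{definition}

Thus $\Q^* = \Q$ if $p \geq 5$. In general, a member of $\Q$ lies in $\Q^*$ if
it is orthogonal to a member of $\Q^*$, or to a member of $\Q$ that is not one
of its scalar multiples. We use this without comment.

\begin{definition}
An offender $B$ is a \emph{best offender} if $|B||C_V(B)| \geq |B_0||C_V(B_0)|$
for all $B_0 \leq B$. Write $J_G(V)$ for the subgroup generated by the best
offenders in $G$.
\end{definition}

The next two results are standard. See \cite[Theorem 2.8.4]{Gorenstein} and
\cite[II.8.27]{Huppert} for the first, and \cite[Section 9.2]{KS} for the
second.

\begin{thm}[Dickson]\label{dickson}
Let $F$ be a finite field of characteristic $p$.
\begin{enumerate}
\item[(a)] If $F = \F_p[\tau]$ with $\tau \neq 0$, then $\mat1101$ and
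$\mat10\tau1$ generate $\SL_2(F)$, unless $p = 3$ and $\tau^2 = -1$. In that
case they generate a maximal subgroup $\SL_2(5)$ of $\SL_2(9)$.
\item[(b)] An irreducible subgroup of $\SL_2(F)$ generated by $p$-elements is
isomorphic to $\SL_2(q)$, where $q$ is a power of $p$, or $p = 3$ and $q = 5$.
\end{enumerate}
\end{thm}

\begin{lem}[Timmesfeld]\label{replacement}
Let $B$ be a best offender on $V$, and let $U$ be a $B$-submodule with
$[U,B] \neq 0$. Then $C_B([U,B])$ induces a quadratic offender on $U$.
\end{lem}

The remaining results are used only in Section~\ref{offenders}.

\begin{thm}[Aschbacher {\cite[Corollary III]{Aschbacher1977}}]\label{aschbacher}
Let $H$ be a finite group with $F^*(H)$ simple, and let $i \in H$ be an
involution. Suppose $C_H(i)$ has a subnormal subgroup $N$ containing $i$ with
$N/O(N) \cong \SL_2(q)$, $q$ odd. Then $F^*(H)$ is of Lie type in odd
characteristic or is $M_{11}$.
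\end{thm}

\begin{thm}[McLaughlin \cite{McLaughlin1967}]\label{mclaughlin}
An irreducible subgroup $G \neq 1$ of $\GL_n(p)$ generated by transvections is
$\SL_n(p)$ or $\Sp_n(p)$.
\end{thm}

The last two are statements about the known simple groups. In this form they do
not depend on the classification.

\begin{thm}[Chermak \cite{Chermak2004}]\label{chermak}
Suppose $G$ is irreducible and $G = \gen{A^G}$, where $A$ is quadratic and
$|A| > 3$. If $F^*(G)$ is quasisimple and its simple quotient is a known simple
group, then this quotient is of Lie type in characteristic $p$.
\end{thm}

\begin{thm}[Meierfrankenfeld--Stellmacher \cite{MS2012}]\label{ms}
Suppose $O_p(G) = 1$ and every composition factor of $G$ is a known simple
group. Then $O^p(J_G(V))$ is a product of normal subgroups of $J_G(V)$. Each of
these is quasisimple or, when $p = 3$, a quaternion group $Q$ of order $8$ with
$\dim [V,Q] = 2$.
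\end{thm}

\section{Pairs of quadratic elements}\label{pairs}

Let $X, Y \in \End(V)$ have square zero. Put $H = \gen{x,y}$ and
\[
T = T(X,Y) = XY + YX.
\]
Then $T$ commutes with $X$ and $Y$. Write $V = V' \oplus V''$, where $T$ is
invertible on $V'$ and nilpotent on $V''$, and set
$e(X,Y) = \frac12 \dim V'$.

\begin{lem}\label{two}
The following hold.
\begin{enumerate}
\item[(a)] $H$ induces a $p$-group on $V''$. If $E = XV'$, then
$V' = E \oplus YV'$, and $X$ identifies $YV'$ with $E$. In these coordinates,
$X = \mat0100$ and $Y = \mat00T0$ on $V'$. So $H$ induces a subgroup of
$\SL_2(R)$ on $V'$, where $R = \F_p[T|_E]$.
\item[(b)] If $V' \neq 0$, then $|H|$ is even. Every involution of $H$ has the
form $1 - 2\eta$, where $\eta \in \F_p[T]$ is an idempotent with
$\eta V \leq V'$.
\item[(c)] If $p \geq 5$, or if $T^2 - 1$ is invertible on $V'$, then $H$
contains the element which agrees with $x$ on $V'$ and is trivial on $V''$.
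\item[(d)] If $T$ is nilpotent, then $H$ contains $1 + XYX$, $1 + YXY$, and
$1 + XY - (1+T)^{-1}YX$.
\end{enumerate}
\end{lem}
\begin{proof}
As $(XY)^{k+1} = T^kXY$, the algebra generated by $X$ and $Y$ is nilpotent on
$V''$. On $V'$, the maps $T^{-1}XY$ and $T^{-1}YX$ are complementary idempotents
with images $XV'$ and $YV'$. This gives (a).

For (b), apply Theorem~\ref{dickson}(a) to a residue field of $R$ to see that
$|H|$ is even. An involution of $H$ is trivial on $V''$. On $V'$ it equals its
adjugate matrix, so it is a scalar $a \in R$ with $a^2 = 1$.

For (c), let $\bar H$ be the group induced on $V'$. Its image over each residue
field $F$ of $R$ is quasisimple with center of order $2$, and has no trivial
composition factor on $\mathfrak{sl}_2(F)$. The congruence filtration of
$\SL_2(R)$ now shows that $\bar H$ has no central chief factor of order $p$.
Hence $O^p(\bar H) = \bar H$. So $O^p(H)$ maps onto $\bar H$, and it is trivial
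on $V''$.

For (d), note that $X \mapsto \mat0100$, $Y \mapsto \mat00t0$ identifies the
completion of $\F_p\gen{X,Y}/(X^2,Y^2)$ with a local subring of
$M_2(\F_p[[t]])$. Let $I$ be its maximal ideal, and let $\Gamma_n$ be the group
of elements of determinant $1$ in $1 + I^n$. The three elements of (d) lie in
$\Gamma_1$. The quotient $\Gamma_n/\Gamma_{n+1}$ embeds in the span of $t^kX$
and $t^kY$ if $n = 2k+1$, and in the span of $t^k(XY - YX)$ if $n = 2k+2$. Since
$p$ is odd, all these are obtained from $X$ and $Y$ by Lie brackets, up to
nonzero scalars. Therefore $\gen{x,y}\Gamma_n = \Gamma_1$ for all $n$. For
large $n$, the ideal $I^n$ annihilates $V$.
\end{proof}

In particular, $\ker X \cap U = XU$ for every $H$-submodule $U$ of $V'$. A
matrix calculation also shows that if $h \in H$ has lower left entry $c$ on
$V'$, then
\begin{equation}\label{conj}
T(X,{}^hX) = -c^2 \quad \text{on } V'.
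\end{equation}
On $V''$, the map $T(X,{}^hX)$ is nilpotent.

\begin{definition}
Let $p = 3$. The pair $(X,Y)$ is \emph{standard} if $V' \neq 0$, $T = -1$ on
$V'$, and $X = Y$ on $V''$.
\end{definition}

For a standard pair, $H$ induces $\SL_2(3)$ on $V'$. So $O^3(H)$ is a quaternion
group of order $8$ supported on $V'$. Its involution $i$ has $[V,i] = V'$, and
we call $i$ the involution of the pair.

\begin{lem}\label{standard}
Let $p = 3$ and $e(X,Y) > 0$. Then there is $h \in H$ such that $(X,{}^hX)$ is
standard. Moreover, $e(X,{}^hX) \leq e(X,Y)$.
\end{lem}
\begin{proof}
The last statement follows from the remarks above. By \eqref{conj} we have
$e(X,{}^yX) > 0$. So we may replace $Y$ by an $H$-conjugate of $X$ with
$e(X,Y) > 0$, chosen to make $\gen{x,y}$ as small as possible.

Suppose $T^2 \neq 1$ in some residue field of $R$. The image of $H$ there is
nonsolvable, and in it $x$ and one of its conjugates generate $\SL_2(3)$. This
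contradicts minimality. So $T^2 - 1$ is nilpotent on $V'$. After replacing $Y$
by ${}^yX$, we may assume by \eqref{conj} that $\nu = T + 1$ is nilpotent on
$V'$. Thus $R = \F_3[\nu]$ is local, and $H$ maps onto $\SL_2(3)$ modulo $\nu$.

Suppose $\nu \neq 0$ in $R$. Since $xyx - yxy = \nu(X - Y)$, the group $H$ has
an element that is trivial modulo $\nu$ but not modulo $\nu^2$. The Lie algebra
$\mathfrak{sl}_2(3)$ is perfect and is irreducible under $\SL_2(3)$. It follows
that $H$ covers each layer of the congruence filtration, so $H$ induces
$\SL_2(R)$. But then $x$ and a conjugate induce the proper subgroup $\SL_2(3)$,
again against minimality.

Hence $T = -1$ on $V'$, and $O^3(H)$ is a quaternion group supported on $V'$.
An element $h$ of order $4$ in this group has $c = \pm1$, so $(X,{}^hX)$ is
standard.
\end{proof}

\section{Splitting involutions}\label{splitting}

In this section and the next, \emph{$G$ is irreducible on $V$ and is generated
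by quadratic elements}. For an involution $i \in G$, write $V_1 = [V,i]$ and
$V_0 = C_V(i)$, and let $\pi$ be the projection onto $V_1$ along $V_0$.

\begin{definition}
The involution $i$ \emph{splits} if the following holds for each subspace
$M \leq V_0$: every element of $G$ that leaves both $M$ and $M + V_1$ invariant
commutes with $i$.
\end{definition}

\begin{lem}\label{split}
Suppose $i$ splits.
\begin{enumerate}
\item[(a)] If $B \in \Q$ and $(\pi B \pi)^2 = 0$, then $B$ commutes with $\pi$.
\item[(b)] No member of $\Q$ is supported on $V_0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), put $M = (1-\pi)BV_1$. Then $BV_1 \leq M + V_1$. As $B^2 = 0$, we have
$BM = B\pi BV_1$. The projection of this space to $V_1$ is zero by hypothesis,
so $BM \leq M$. Thus $b$ commutes with $i$.

For (b), let $B \in \Q$ be supported on $V_0$, and let $U \in \Q$ be arbitrary.
We claim that ${}^uB$ is supported on $V_0$. Granting this, the images of all
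such $B$ span a nonzero $G$-submodule contained in $V_0$, which is impossible.

Put $H = \gen{b,u}$ and $T = T(B,U)$. Let $\epsilon$ be maximal among the
idempotents of $\F_p[T]$ which are supported on $V_0$ and for which $T$ is
invertible on $\epsilon V$. Set $S = \ker\epsilon$ and
$M = BS \oplus \epsilon V$. Then $M \leq V_0$, and both $V_1$ and $BS$ lie in
$S \cap \ker B$. Suppose $g \in H$ satisfies
\begin{equation}\label{triangular}
(g-1)(S \cap \ker B) \leq BS.
\end{equation}
Then $g$ leaves $M$ and $M + V_1$ invariant, so it commutes with $i$.
Consequently $(g-1)V_1 \leq V_1 \cap M = 0$, and $g - 1$ is supported on $V_0$.

Assume first that $T$ is not nilpotent on $S$. By Lemma~\ref{two}(b) applied to
$S$, some $g \in H$ acts on $S$ as $1 - 2\eta$. Here $\eta \in \F_p[T]$ is a
nonzero idempotent, $\eta\epsilon = 0$, and $T$ is invertible on $\eta V$. Since
$\ker B \cap \eta V = B\eta V$, condition \eqref{triangular} holds. Hence
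$\eta = \frac12(1-g)(1-\epsilon)$ is supported on $V_0$. Now $\epsilon + \eta$
contradicts the choice of $\epsilon$.

So $T$ is nilpotent on $S$. By Lemma~\ref{two}(d), some $g \in H$ acts on $S$ as
\[
1 + BU - UB(1+T)^{-1}.
\]
On $S \cap \ker B$ we have $g - 1 = BU$, so \eqref{triangular} holds. From
$(g-1)V_1 = 0$ we get $BUV_1 = 0$. From $(g-1)S \leq V_0$ we get
$UBS \leq V_0$, while $UB\epsilon V \leq \epsilon V \leq V_0$. Therefore
${}^uB = (1+U)B(1-U)$ is supported on $V_0$, as claimed.
\end{proof}

When $i$ does not split, we obtain elements of small rank.

\begin{lem}\label{nonsplit}
Suppose $i$ does not split, and let $N \leq G$ be supported on $V_1$. Then there
is a nonzero subspace $W$ of $\End(V)$, irreducible under conjugation by $N$,
with the following properties. Put $F = \End_N(W)$, $m = \dim_F W$ and
$s = \dim V_1/m$, and let $\rho, \rho' \in W$.
\begin{enumerate}
\item[(a)] $\pi\rho\pi = 0$ and $\rho = \pi\rho + \rho\pi$. The product
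$\rho\rho'$ is supported on $V_0$, and $W^3 = 0$. The group $G$ contains
$1 + \rho\rho' - \rho'\rho$, and it contains $1 + \rho$ if $\rho^2 = 0$.
\item[(b)] $W$ is isomorphic to an $N$-submodule of $V_1$ or of its dual.
\item[(c)] $\rho$ has rank at most $2s$, and $\rho\rho' - \rho'\rho$ has rank at
most $s$. If $W^2 = 0$, then $\rho$ has rank at most $s$.
\item[(d)] If $\rho$ has rank $2s$, then all its nonzero $F$-multiples have the
same image and the same kernel.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $M$ and $g$ witnessing that $i$ does not split. Let $P$ be the group of
elements of $G$ acting trivially on $M$, $(M + V_1)/M$ and $V/(M + V_1)$. This
is a $p$-group normalized by $N$ and by $i$. For $u \in P$, put
\[
\alpha = \pi(u-1), \qquad \gamma = (u-1)\pi, \qquad \rho = \alpha + \gamma.
\]
Then $u - 1 - \rho$ is supported on $V_0$. For a second element $u'$ of $P$, we
have $(u-1)(u'-1) = \gamma\alpha' = \rho\rho'$, and products of three such terms
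vanish. So $u \mapsto \rho$ is an $N$-equivariant homomorphism from $P$ to the
additive group of $\End(V)$, and
\[
uu'u^{-1}u'^{-1} = 1 + \rho\rho' - \rho'\rho, \qquad
uiu^{-1}i = 1 + 2\rho + 2\rho^2.
\]
The element ${}^gi \cdot i$ of $P$ is nontrivial and is inverted by $i$. It
therefore does not commute with $i$, and its image $\rho$ is nonzero. Let $W$ be
an irreducible $N$-submodule of the image of $P$. Then (a) holds.

Write $\alpha_\rho = \pi\rho$ and $\gamma_\rho = \rho\pi$. For $n \in N$ we have
${}^n\rho = n\alpha_\rho + \gamma_\rho n^{-1}$. So for each $v \in V$, the map
$\rho \mapsto \alpha_\rho v$ is an $N$-homomorphism $W \to V_1$. Dually, the
transposes of the $\gamma_\rho$ give $N$-homomorphisms $W \to V_1^*$. This
proves (b). It also shows that the kernel of $\alpha_\rho$ and the image of
$\gamma_\rho$ do not depend on $\rho \neq 0$.

Let $V_\alpha$ be the sum of the images of all $\alpha_\rho$. Let $V_\gamma$ be
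the intersection of $V_1$ with the kernels of all $\gamma_\rho$. Then $V_\alpha$
and $(V_1/V_\gamma)^*$ are direct sums of copies of $W$. Fix $\rho \neq 0$, and
choose $a \in \F_pN$ acting on $W$ as an $F$-linear projection onto $F\rho$. For
$\lambda \in F$, the image of $\alpha_{\lambda\rho}$ lies in $aV_\alpha$, which
has dimension $\dim V_\alpha/m$. Together with the dual argument, this gives
\[
\operatorname{rank}\alpha_\rho \leq \frac{\dim V_\alpha}{m} \leq s, \qquad
\operatorname{rank}\gamma_\rho \leq \frac{\dim V_1/V_\gamma}{m} \leq s.
\]
The rank of $\rho$ is the sum of these two ranks, so it is at most $2s$. If
$W^2 = 0$, then $V_\alpha \leq V_\gamma$, and the sum is at most $s$. Next, any
$\rho' \in W$ can be written as $\sum c_n\,{}^n\rho$, and then
\[
\rho\rho' - \rho'\rho = \gamma_\rho \Big(\sum c_n(n - n^{-1})\Big) \alpha_\rho
\]
has rank at most $s$. This proves (c). Finally, if $\rho$ has rank $2s$, then
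$\alpha_{\lambda\rho}$ has image exactly $aV_\alpha$ for each $\lambda \neq 0$.
Dually, the $\gamma_{\lambda\rho}$ all have the same kernel. This proves (d).
\end{proof}

\begin{lem}\label{smallrank}
Let $p = 3$, and let $X, Y \in \Q$ form a standard pair whose involution does
not split. Then $\Q^*$ has a member of rank at most $e(X,Y)$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{nonsplit} to the quaternion group $N = O^3(\gen{x,y})$. Then
$W$ is its faithful irreducible module $\F_3^2$, so $m = 2$ and $s = e(X,Y)$.
Every $N$-invariant bilinear form on $W$ is alternating. As $N$ centralizes
$W^2$, it follows that $\rho^2 = 0$ for all $\rho \in W$.

If $W^2 = 0$, then $1 + W$ is a quadratic group of order $9$, and the members of
$W$ have rank at most $s$. Otherwise some $\rho\rho' - \rho'\rho = 2\rho\rho'$
is nonzero. It lies in $\Q$, has rank at most $s$, and is orthogonal to $\rho$
without being a multiple of it.
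\end{proof}

Assume from now on that $\Q^* \neq \emptyset$. Let $d$ be the least rank of a
member of $\Q^*$. Let $e$ be the least positive value of $e(X,Y)$ for
$X \in \Q^*$ and $Y \in \Q$. Such values exist by the Baer--Suzuki theorem,
since $O_p(G) = 1$.

\begin{lem}\label{inside}
Let $p = 3$, and let $(X,Y)$ be a standard pair with $X \in \Q^*$, $Y \in \Q$
and $e(X,Y) = e$. Suppose its involution splits. Then some $C \in \Q$ with
$C \neq \pm X$ is supported on $V_1$ and is orthogonal to $X$.
\end{lem}
\begin{proof}
Choose $B \in \Q$ orthogonal to $X$ with $B \neq \pm X$. Use the coordinates of
Lemma~\ref{two}(a) on $V_1 = V'$, so that $X = \mat0100$ and
$Y = \mat00{-1}0$ there. Since $X$ commutes with $\pi$, the map $\pi B\pi$ is
orthogonal to $X$. Hence $\pi B\pi = \mat0\beta00$ for some
$\beta \in \End(E)$. By Lemma~\ref{split}(a), $B$ commutes with $\pi$.

For $\lambda \in \F_3$, put $B_\lambda = B - \lambda X \in \Q^*$. As $Y = X$ on
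$V_0$, the map $T(B_\lambda,Y)$ is zero on $V_0$. On $V_1$ it is the scalar
matrix $\lambda - \beta$. By minimality of $e$, each $\beta - \lambda$ is
therefore nilpotent or invertible. It is not zero, for otherwise $B_\lambda$
would be supported on $V_0$, contrary to Lemma~\ref{split}(b).

Suppose some $\beta - \lambda$ is nilpotent. By Lemma~\ref{two}(d),
$YB_\lambda Y$ lies in $\Q$. It is supported on $V_1$, where it equals
$\mat00{\beta-\lambda}0$. Its conjugate by the element $\mat01{-1}0$ of
$O^3(\gen{x,y})$ serves as $C$.

Otherwise $\beta$ has no eigenvalue in $\F_3$. Then Lemma~\ref{two}(c) applies
to the pair $(B,Y)$, and we may take $C = B\pi$.
\end{proof}

\begin{thm}\label{root}
We have $e = d$. Thus if $X \in \Q^*$ has rank $d$ and $Y \in \Q$, then $e(X,Y)$
is $0$ or $d$.
\end{thm}
\begin{proof}
Since $e(X,Y)$ is at most the rank of $X$, we have $e \leq d$. It remains to
find a member of $\Q^*$ of rank at most $e$. Choose $X \in \Q^*$ and $Y \in \Q$
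with $e(X,Y) = e$. If $p \geq 5$, Lemma~\ref{two}(c) provides one.

Let $p = 3$. By Lemma~\ref{standard}, we may assume the pair is standard. If
its involution does not split, apply Lemma~\ref{smallrank}. If it splits, the
element $C$ of Lemma~\ref{inside} lies in $\Q^*$. Its image lies in
$\ker X \cap V_1$, which has dimension $e$.
\end{proof}

\section{Classical involutions}\label{involutions}

We keep the hypotheses of Section~\ref{splitting} and prove
Theorem~\ref{classical}. Let $\D$ be the set of members of $\Q^*$ of rank $d$.
The \emph{root group} of $X \in \D$ is
\[
P_X = \{\, g \in G \mid (g-1)V \leq XV \text{ and } (g-1)\ker X = 0 \,\}.
\]
Fix $X \in \D$ with $|P_X|$ as large as possible. Fix a conjugate $Y$ of $X$
with $e(X,Y) > 0$, choosing the pair to be standard if $p = 3$. Put $V_1 = V'$
and $V_0 = V''$. By Theorem~\ref{root}, $\dim V_1 = 2d$, so $X$ and $Y$ are
supported on $V_1$.

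Let $\D_1$ be the set of all members of $\D$ supported on $V_1$. Each
$Z \in \D_1$ has $\ker Z \cap V_1 = ZV$. Call $Z, Z' \in \D_1$ \emph{opposite}
if $T(Z,Z')$ is invertible on $V_1$, or equivalently if
$V_1 = ZV \oplus Z'V$.

\begin{lem}\label{commute}
Two members of $\D_1$ that are not opposite commute.
\end{lem}
\begin{proof}
Call them $Z$ and $Z'$. By Theorem~\ref{root}, $T = T(Z,Z')$ is nilpotent. The
map $ZZ'Z = TZ$ is orthogonal to $Z$ and has rank less than $d$. By
Lemma~\ref{two}(d) and the minimality of $d$, it is zero. Similarly
$Z'ZZ' = 0$. So the commutator of $z$ and $z'$ is $1 + C$, where
$C = ZZ' - Z'Z$ is orthogonal to both $Z$ and $Z'$. If $C \neq 0$, it has rank
at least $d$, so $ZV = CV = Z'V$. But then $ZZ' = Z'Z = 0$, a contradiction.
\end{proof}

\begin{lem}\label{kernel}
Let $\C$ be a subset of $\D_1$ in which each member is opposite to some other
member, and let $N = \gen{1 + \C}$. Suppose $N$ induces one of the groups of
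Theorem~\textup{\ref{dickson}(b)} on a composition factor $W$ of $V_1$. Then
$C_N(W)$ is a central $p$-subgroup of $N$.
\end{lem}
\begin{proof}
Put $C = C_N(W)$ and let $Z \in \C$. The $C$-conjugates of $Z$ agree on $W$, so
no two of them are opposite. By Lemma~\ref{commute} they commute. Therefore
$[C,z]$ is a normal $p$-subgroup of $C$, and it lies in $O_p(N)$.

Let $Z'$ be a $C$-conjugate of $Z$. Then $\Delta = Z' - Z$ vanishes on every
composition factor of $V_1$, so it lies in the radical of the algebra $\Lambda$
generated by $N$ on $V_1$. Choose a member of $\C$ opposite to $Z$, and use the
resulting coordinates on $V_1$. Thus $Z = \mat0100$ and $\mat0010 \in \Lambda$.
As $Z'$ commutes with $Z$, we have $Z' = \mat\zeta\eta0\zeta$ for some $\zeta$
and $\eta$.

Since $\Delta\mat0010$ is nilpotent, so is $\eta - 1$. The linear map
$\xi \mapsto \xi\eta + \eta\xi$ is then invertible, and $Z'^2 = 0$ forces
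$\zeta = 0$. Now $\Delta$ is orthogonal to $Z$, has rank less than $d$, and
satisfies $1 + \Delta = z'z^{-1} \in G$. Hence $\Delta = 0$. This shows that
$C \leq Z(N)$.

For each prime $r \neq p$, the Sylow $r$-subgroups of $N/C$ are cyclic or
quaternion, so the Schur multiplier of $N/C$ is a $p$-group. As $N$ is generated
by $p$-elements, $C$ is a $p$-group.
\end{proof}

\begin{lem}\label{field}
If $Z, Z' \in \D_1$ are opposite, then $T = T(Z,Z')$ generates a field on $V_1$.
\end{lem}
\begin{proof}
Let $H = \gen{z,z'} \leq \SL_2(R)$ as in Lemma~\ref{two}(a). A central element
of $H$ is a scalar of square $1$. So by Lemma~\ref{kernel}, $H$ embeds in
$\SL_2(F)$ for each residue field $F$ of $R$.

The elements $zz'$ and $zz'^{-1}$ have traces $2 \pm T$. In a given residue
field, one of these traces differs from $\pm2$. The corresponding element $g$
has order prime to $p$, so $g + g^{-1} = 2 \pm T$ is semisimple. Thus $R$ is a
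product of fields.

If $p = 3$ and $H \cong \SL_2(5)$, then $T^2 = -1$ in each of these fields.
Otherwise $H \cong \SL_2(F)$ for each of them. Every automorphism of $\SL_2(F)$
is induced by a semilinear map, so the traces of $zz'$ in these fields are
Galois conjugate. In either case $T$ has the same minimal polynomial in each
factor, and $R$ is a field.
\end{proof}

By Lemma~\ref{field} and Theorem~\ref{dickson}(a), $\gen{x,y}$ contains the
involution $i$ which is $-1$ on $V_1$ and $1$ on $V_0$. Regard $\D_1$ as a graph
in which opposite members are adjacent. Let $\C$ be the connected component of
$X$, and put $N = \gen{1 + \C}$. Then $i \in N$, and $N$ is supported on $V_1$.
By Lemma~\ref{commute},
\begin{equation}\label{subnormal}
N \norm \gen{1 + \D_1} \norm C_G(i).
\end{equation}

It remains to identify $N$. The case of a large root group is the classical one
of Thompson and Ho. We give a proof for completeness; it includes Albert's
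theorem on finite Jordan division algebras in the form we need.

\begin{prop}\label{large}
If $|P_X| > 3$, then $N \cong \SL_2(q)$ with $q = |P_X|$.
\end{prop}
\begin{proof}
Put $E = XV$ and $\rr = \{\beta \in \End(E) \mid 1 + \beta X \in G\}$. This is
an additive group of order $q$, and $P_X = 1 + \rr X$. By minimality of $d$, its
nonzero elements are invertible.

Let $Z \in \D_1$ be opposite to $X$, and use the coordinates of
Lemma~\ref{two}(a) for $(X,Z)$. Write $x(\beta) = \mat1\beta01$ and
$z(\beta) = \mat10\beta1$, so that $z = z(\tau)$ for some invertible $\tau$. Let
$0 \neq \beta \in \rr$. By Lemma~\ref{field}, $\F_p[\beta\tau]$ is a field. By
Theorem~\ref{dickson}(a), $\gen{x(\beta), z}$ contains $x(\tau^{-1})$ unless
$p = 3$ and $(\beta\tau)^2 = -1$. This exception cannot occur for all $\beta$:
for independent $\theta, \theta' \in \rr\tau$, the identity
$(\theta + \theta')^2 + (\theta - \theta')^2 = 2\theta^2 + 2\theta'^2$ would
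give $-2 = -4$. So $\tau^{-1} \in \rr$.

Theorem~\ref{dickson}(a) now gives
$\gen{x(1), x(\tau^{-1}), z} = \SL_2(\F_p[\tau])$, which contains $z(1)$. In the
same way, for every $\beta \in \rr$,
\begin{equation}\label{sl2}
\gen{x(1), x(\beta), z(1)} = \SL_2(\F_p[\beta]).
\end{equation}
In particular, $\rr$ is closed under squaring, and hence under
$(\beta,\beta') \mapsto \beta\beta' + \beta'\beta$.

We claim that $\rr$ is a field. Let $\beta_1, \dots, \beta_n$ be a basis, and
put $\xi = \sum t_j\beta_j$ for indeterminates $t_j$. The powers of $\xi$ lie in
$\rr \otimes \F_p(t_1, \dots, t_n)$, so the minimal polynomial of $\xi$ has
degree $\delta \leq n$. Its constant term is a form of degree $\delta$ dividing
$\det\xi$, and so has no nontrivial zero in $\F_p^n$. Chevalley's theorem gives
$\delta = n$. Hence the powers of $\xi$ span, the elements of $\rr$ commute, and
the claim follows.

By \eqref{sl2}, $G$ contains the group $L_Z = \SL_2(\rr)$ in the coordinates
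given by $Z$. Fix a generator $\lambda$ of $\rr^\times$, and let
$t_Z = \diag(\lambda, \lambda^{-1}) \in L_Z$. The elements $t_Y$ and $t_Z$ agree
on $E$, on $V_1/E$, and on $V_0$, so $t_Y^{-1}t_Z \in P_X$. Being
$p'$-elements, they are conjugate under $P_X$. As $q > 3$, the elements
$\lambda$ and $\lambda^{-1}$ are not Galois conjugate, so $ZV$ is the primary
component of $t_Z$ on $V_1$ belonging to $\lambda^{-1}$. It follows that $ZV$ is
a $P_X$-translate of $YV$.

Thus every member of $\D_1$ opposite to $X$ has its image in the $L_Y$-orbit of
$E$. The members of $\D_1$ with image $E$ are the nonzero elements of $\rr X$.
Hence $\C$ consists of the $L_Y$-conjugates of these elements, and $N = L_Y$.
\end{proof}

\begin{prop}\label{small}
If $|P_X| = 3$, then $N/O(N) \cong \SL_2(q)$ for some odd $q$.
\end{prop}
\begin{proof}
Here $p = 3$, and every member of $\D$ has a root group of order $3$. By
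Theorem~\ref{root}, Lemma~\ref{inside} applies to $(X,Y)$. An element $C$ as in
that lemma would give $|P_X| > 3$, so $i$ does not split.

Take $W$, $F$ and $m$ as in Lemma~\ref{nonsplit}, so that $s = 2d/m$. By part
(b) of that lemma and Lemma~\ref{two}(a), each member of $\C$ acts on $W$ with
equal image and kernel, and opposite members have complementary images. In
particular, $m$ is even. If $m = 2$, then Theorem~\ref{dickson}(b) and
Lemma~\ref{kernel} finish the proof.

Suppose $m \geq 4$. For $\rho, \rho' \in W$, the map $\rho\rho' - \rho'\rho$ is
orthogonal to $X$ and has rank at most $s < d$. So it is zero, and
multiplication on $W$ is symmetric. Now consider the nonzero $F$-subspace
\[
W_X = \{\, {}^x\rho - \rho \mid \rho \in W \,\}
    = \{\, X\rho - \rho X \mid \rho \in W \,\}.
\]
Its elements have square zero and are orthogonal to $X$, so the nonzero ones lie
in $\Q^*$. If $\rho$ is one of them, then
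$d \leq \operatorname{rank}\rho \leq 2s = 4d/m$. Hence $m = 4$, and $\rho$ is a
member of $\D$ of rank $2s$. By Lemma~\ref{nonsplit}(c), $W^2 \neq 0$. By
Lemma~\ref{nonsplit}(d), $1 + F\rho \leq P_\rho$, so $F = \F_3$.

Composing the multiplication with a suitable linear functional, we obtain a
nonzero $N$-invariant symmetric bilinear form on $W = \F_3^4$. It is
nondegenerate because $W$ is irreducible. Each $Z \in \C$ acts on $W$ as a skew
map whose image is a totally isotropic plane. The totally isotropic planes fall
into two families, and complementary planes belong to the same one. As $\C$ is
connected, all these images lie in a single family.

Let $S$ be a plane of the other family, and let $Z \in \C$. The image of $Z$ on
$W$ meets $S$ in a line $\gen{a}$. So $Z$ acts as
$w \mapsto (w,b)a - (w,a)b$ for a suitable $b$, and this map leaves $S$
invariant. Thus $N$ is reducible on $W$, a contradiction.
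\end{proof}

\begin{named}{Theorem \ref{classical}}
Let $p$ be odd, and let $G \leq \GL(V)$ be an irreducible group over $\F_p$
generated by quadratic elements. Suppose $G$ has a quadratic subgroup of order
greater than $3$. Then there are an involution $i \in G$ and a subnormal
subgroup $N$ of $C_G(i)$ such that $i \in N$, $N$ centralizes $C_V(i)$, and
$N/O(N) \cong \SL_2(q)$ for some odd $q$.
\end{named}
\begin{proof}
Take $i$ and $N$ as above, and combine \eqref{subnormal} with
Propositions~\ref{large} and \ref{small}.
\end{proof}

\section{Offenders}\label{offenders}

We now drop the assumptions that $G$ is irreducible and is generated by
quadratic elements. The next lemma is well known.

\begin{lem}\label{normalize}
A quadratic element $a$ centralizes each abelian $p'$-subgroup that it
normalizes. It normalizes each component of $G$.
\end{lem}
\begin{proof}
Suppose $a$ acts nontrivially on an abelian $p'$-group. Then it permutes the
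weight spaces of that group nontrivially over $\bar\F_p$, so it has a Jordan
block of size $p \geq 3$. This is impossible. If $a$ moved a component $K$, then
the $\gen{a}$-conjugates of a noncentral $p'$-element of $K$ would generate such
a group.
\end{proof}

\begin{named}{Theorem \ref{quad}}
Let $p$ be odd, let $V$ be a faithful $\F_pG$-module, and let $K$ be a
component of the finite group $G$. If $G$ has a quadratic subgroup $A$ with
$|A : C_A(K)| > 3$, then $K/Z(K)$ is of Lie type in characteristic $p$.
\end{named}
\begin{proof}
By Lemma~\ref{normalize}, $A$ normalizes $K$. Choose a $KA$-composition factor
$U$ of $V$ on which $K$ acts nontrivially. Then $[K, C_A(U)] \leq Z(K)$, so
$C_A(U)$ centralizes $K$. We may therefore assume that $V = U$ and
$G = KA = \gen{A^G}$, with $|A| > 3$.

Now $O_p(G) = 1$ and $C_G(K)/Z(K)$ is a $p$-group. It follows that
$C_G(K) = Z(K)$ and $F^*(G) = K$. By Lemma~\ref{normalize}, $Z(K) = Z(G)$. In
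view of Theorem~\ref{chermak}, it suffices to show that $K/Z(K)$ is a known
simple group.

Take $i$ and $N$ from Theorem~\ref{classical}. If $i \in Z(G)$, then $N$ is a
noncentral subnormal subgroup of $G$. So $K \leq N$ and
$K/Z(K) \cong \operatorname{PSL}_2(q)$.

Otherwise $C_V(i) \neq 0$. Nontrivial central elements of $G$ fix no nonzero
vector, so $N \cap Z(G) = 1$. Put $\bar G = G/Z(G)$. The map $g \mapsto [i,g]$
is a homomorphism from the preimage of $C_{\bar G}(\bar\imath)$ to $Z(G)$, with
kernel $C_G(i)$. Hence $\bar N \cong N$ is subnormal in
$C_{\bar G}(\bar\imath)$. As $F^*(\bar G) = \bar K$ is simple,
Theorem~\ref{aschbacher} applies and shows that $\bar K$ is known.
\end{proof}

\begin{lem}\label{component}
Let $B$ be a best offender, and let $K$ be a component of $G$ with
$[K,B] \neq 1$. Then $K/Z(K)$ is of Lie type in characteristic $p$.
\end{lem}
\begin{proof}
Put $L = \gen{K^B}$. Let $U$ be an $LB$-submodule of $V$ minimal subject to
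$[U,L] \neq 0$. Since $L$ is perfect, $U = [U,L]$, and $\bar U = U/C_U(L)$ is an
irreducible $LB$-module on which $K$ acts nontrivially. Use bars for images in
$\GL(\bar U)$.

As $[L, C_B(\bar U)] \leq Z(L)$, the group $C_B(\bar U)$ centralizes $L$. By the
three subgroups lemma it centralizes $[U,L] = U$. Thus
$C_B(\bar U) = C_B(U) \neq B$. By Lemma~\ref{replacement}, $A = C_B([U,B])$
induces a quadratic offender on $U$. It acts on $\bar U$ with the same kernel,
so $\bar A$ is a quadratic offender on $\bar U$.

Since $B$ is abelian, $C_{\bar A}(\bar K)$ centralizes $\bar L\bar B$, so it
lies in $O_p(\bar L\bar B) = 1$. If $|\bar A| > 3$, apply Theorem~\ref{quad}.
Otherwise $p = 3$ and $\bar A$ is generated by a transvection, which normalizes
$\bar K$ by Lemma~\ref{normalize}. Consider a composition factor for
$\bar K\bar A = \gen{\bar A^{\bar K}}$ on which $\bar K$ acts nontrivially. The
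group induced there is generated by transvections, and
Theorem~\ref{mclaughlin} applies.
\end{proof}

\begin{named}{Theorem \ref{ff}}
Let $p$ be odd, let $G$ be a finite group with $O_p(G) = 1$, and let $V$ be a
faithful $\F_pG$-module. Let $J$ be the subgroup generated by the best
offenders on $V$. Then every nonabelian composition factor of $J$ is of Lie
type in characteristic $p$.
\end{named}
\begin{proof}
By Lemma~\ref{component}, each component of $J$ is of Lie type in characteristic
$p$. Let $\K$ consist of these components together with, if $p = 3$, the
quaternion subgroups $Q \leq O_2(J)$ of order $8$ with $\dim [V,Q] = 2$. Put
$L = \gen{\K} \norm J$.

We first describe these quaternion groups. A Sylow $2$-subgroup of $\GL_n(3)$
preserves a decomposition of $V$ into planes and at most one line, and the
stabilizer of a plane induces a semidihedral group of order $16$ on it. An
element of order $4$ with $2$-dimensional commutator space is supported on one
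of these planes. Since the semidihedral group has only one quaternion subgroup,
distinct quaternion members of $\K$ are supported on distinct planes.

Let $B$ be a best offender, and put $M = F^*(J)B$. Then $O_p(M)$ centralizes
$F^*(J)$, so $O_p(M) = 1$. All composition factors of $M$ are known. By
Theorem~\ref{ms}, $L_B = O^p(J_M(V))$ is a product of members of $\K$, each
normalized by $B$. Moreover, $[F^*(J),B]$ is a subgroup of $J_M(V)$ generated by
$p'$-elements, so it lies in $L_B$.

We claim that $B$ normalizes every member of $\K$. A component moved by $B$ lies
in $[F^*(J),B]$, so it is one of the factors of $L_B$, which is impossible.
Suppose $b \in B$ moves a quaternion group $Q \in \K$. Then $[Q,b]$ lies in
$O_2(L_B)$, and its derived group contains the product of the involutions of $Q$
and ${}^bQ$. The derived group of $O_2(L_B)$ lies in the product of the
quaternion factors of $L_B$. So one of those factors is supported on the plane
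$[V,Q]$ and equals $Q$. This contradiction proves the claim.

Thus $J$ normalizes each member of $\K$, and $[F^*(J),J] \leq L$. The group
$C_J(L)$ centralizes both $L$ and $F^*(J)/L$. Its derived group therefore
centralizes $F^*(J)$ and is abelian, so $C_J(L)$ is solvable. Finally,
$J/LC_J(L)$ embeds in the product of the outer automorphism groups of the
members of $\K$, and these are solvable. Hence the nonabelian composition
factors of $J$ are those of its components.
\end{proof}

\section{Speculation regarding the remaining cases}\label{remaining}

What is left of Thompson's problem at the prime $3$ is the case in which every
nontrivial quadratic subgroup has order $3$. Lemmas~\ref{smallrank} and
\ref{split} still give some information there. The involution of each standard
pair splits, so no quadratic element is supported on its fixed space.

However, the analogue of Theorem~\ref{root} fails. Regard the $E_8$ lattice as a
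lattice of rank $2$ over the Hurwitz quaternions, and reduce it modulo $3$. A
unit of order $3$ gives a quadratic element of rank $4$, which is the least rank
that occurs in $2\cdot\Omega_8^+(2)$. This element normalizes a quaternion group
supported on the first coordinate, and so it belongs to a pair with
$e(X,Y) = 2$. A classification-free treatment would presumably have to reduce
such configurations to the theorems of Aschbacher and Hall \cite{AH1973} and
Stellmacher \cite{Stellmacher1974} on groups generated by elements of order $3$.

At the prime $2$ there is an obstacle even for offenders. The natural module for
a large alternating group of even degree has offenders. Their double
transpositions invert elements of order $3$ with $2$-dimensional commutator
space, yet the group contains no transvections. So the equality $e = d$ has no
direct analogue, and we do not know how to prove the FF-module theorem for
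$p = 2$ without the classification.

\end{document}
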